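\documentclass{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem{case}{Case}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\oG}{\overline{G}}

\begin{document}

\title{The largest Ramsey number of a tree versus a fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_m$ be the fan formed by $m$ triangles with a common vertex. Zhang, Broersma and Chen conjectured that every tree $T_n$ on $n$ vertices has $R(T_n,F_m)=2n-1$ when $m\ge 6$ and $n\ge m^2-m+1$, and Brennan confirmed this for $m\ge 9$. We remove the restrictions on both parameters. For all $n,m\ge 2$ we prove that $R(T_n,F_m)\le R(S_n,F_m)$, where $S_n$ is the star on $n$ vertices, and we determine $R(S_n,F_m)$ exactly. This settles the remaining cases of the conjecture and gives the best possible bound for trees at every smaller value of $n$. It also closes the additive gap in a theorem of DeBiasio and Wimbish on stars. One ingredient is a rooted version of Brandt's theorem on embedding forests.
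\end{abstract}

\maketitle

\section{Introduction}

For graphs $H$ and $K$, the Ramsey number $R(H,K)$ is the least $N$ such that every graph $G$ on $N$ vertices contains $K$ or has $H$ in its complement $\oG$. We write $T_n$ for a tree on $n$ vertices, $S_n$ for the star on $n$ vertices, and $F_m$ for the fan obtained by joining one vertex to a matching with $m$ edges. The graph $K_{n-1,n-1}$ shows that $R(T_n,F_m)\ge 2n-1$. Equality holds for $m=1$ by a theorem of Chv\'atal \cite{Ch}, and for every $m$ once the tree is large enough.

\begin{theorem}[Zhang, Broersma, Chen \cite{ZBC}]
If $n\ge 3m^2-2m-1$, then $R(T_n,F_m)=2n-1$.
\end{theorem}

The same authors showed that $R(S_n,F_m)=2n-1$ for $n\ge m^2-m+1$ and $m\notin\{3,4,5\}$, and that this bound on $n$ cannot be lowered. The expectation that stars have the largest Ramsey numbers among trees suggests the following.

\begin{conjecture}[Zhang, Broersma, Chen \cite{ZBC}]
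If $m\ge 6$ and $n\ge m^2-m+1$, then $R(T_n,F_m)=2n-1$.
\end{conjecture}

\begin{theorem}[Brennan \cite{Br}]
Conjecture 1 holds for $m\ge 9$.
\end{theorem}

Brennan also treated unicyclic graphs, and Huang, Zhang and Chen \cite{HZC} obtained the value $2n-1$ for sufficiently sparse connected graphs on $n\ge 36m^4$ vertices. In all of these results $n$ is at least quadratic in $m$. Below that range, $R(S_n,F_m)$ is known for $n\le m+1$ (see \cite{DW}), and it was recently estimated for all larger $n$.

\begin{theorem}[DeBiasio, Wimbish \cite{DW}]
For $d>m\ge 2$,
$$\frac{3d+\sqrt{d^2+8m^2}}{2}-8<R(S_{d+1},F_m)<\frac{3d+\sqrt{d^2+8m^2}}{2}+1.$$
\end{theorem}

In this paper we determine the maximum of $R(T_n,F_m)$ over all trees $T_n$, for every $n$ and $m$. For $n\ge m+3$, let $r(n,m)$ be the least positive integer $r$ such that
\begin{equation}\label{def}
\left\lfloor\frac{(m-1)(n-m)}{r}\right\rfloor+\left\lfloor\frac{(m-1)(n-m)}{r+\varepsilon}\right\rfloor\le r+4m-n-4,
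\end{equation}
where $\varepsilon=1$ if $nr$ is odd and $\varepsilon=0$ otherwise. For $n\le m+2$, let
$$r(n,m)=\begin{cases}1&\text{if $n$ is odd and $n\le m+1$,}\\ 2&\text{if $n$ is even,}\\ 3&\text{if $n$ is odd and $n=m+2$.}\end{cases}$$

\begin{theorem}\label{main}
For all $n,m\ge 2$ and every tree $T_n$,
$$R(T_n,F_m)\le R(S_n,F_m)=n+2m-3+r(n,m).$$
\end{theorem}

One special case is Conjecture 1, with no exceptional values of $m$.

\begin{corollary}\label{cor}
Let $n,m\ge 2$. Then $R(T_n,F_m)=2n-1$ for every tree $T_n$ if and only if $n\ge m^2-m+1$.
\end{corollary}

The proof also shows that a linear bound on $n$ is enough when the leaves of the tree are spread out.

\begin{theorem}\label{linear}
Let $m\ge 3$ and $n\ge 6m-11$. If at least $m-1$ vertices of $T_n$ are adjacent to leaves, then $R(T_n,F_m)=2n-1$.
\end{theorem}

Section 2 contains notation and lemmas. The two bounds in Theorem \ref{main} are proved in Sections 3 and 4, and Theorem \ref{linear} is proved in Section 5.

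\section{Preliminaries and Lemmas}

We write $d_X(v)$ for the number of neighbors of $v$ in a set $X$, and $\delta$ and $\Delta$ for minimum and maximum degree. The color classes of a tree $T$ are $A(T)$ and $B(T)$, with $|A(T)|\ge|B(T)|$. We use K\"onig's theorem, the Tutte--Berge formula, and two standard facts. First, a tree with $d$ edges embeds greedily in any graph of minimum degree at least $d$, with the image of one vertex prescribed. Second, a connected graph with at least $n$ vertices and minimum degree at least $(n-1)/2$ contains a path on $n$ vertices (Dirac \cite{Di}).

Brandt \cite{Bra} proved the case $C=V(H)$ of our first lemma. We adapt the proof of that case given by Goldberg and Magdon-Ismail \cite{GM}.

\begin{lemma}\label{forest}
Let $W$ be a forest with $d$ edges and one root in each component. Let $H$ be a graph with $\delta(H)\ge d$, and let $C\subseteq V(H)$ satisfy $|C|\ge|V(W)|$. Then $W$ embeds in $H$ with all roots in $C$.
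\end{lemma}

\begin{proof}
All copies in this proof have their roots in $C$. We use induction on the number of components. One component can be embedded greedily, and isolated vertices can be placed last, so assume that there are several components and that each has an edge. Choose a component $W_1$, of height one if possible. Let $a$ be its number of edges and let $W'=W-W_1$.

If the vertices of some copy of $W_1$ have no common neighbor, then deleting them lowers each remaining degree by at most $a$, and induction applies. So assume that every copy has a common neighbor. Replacing the non-root vertices of a copy one at a time by a common neighbor of the current copy produces a clique. Thus there is a clique $K$ on $a$ vertices containing some $c\in C$. By induction $H-K$ contains a copy of $W'$. Let $S$ be the set of vertices of $H-K$ outside this copy, and note that $S\cap C\neq\emptyset$.

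Put $K^*=\{c\}$ if $W_1$ has height one, and $K^*=K-\{c\}$ otherwise. If $u\notin K$ has a neighbor in $K^*$, then $K\cup\{u\}$ contains a copy of $W_1$ with a deepest leaf at $u$. We may therefore assume that there is no edge between $K^*$ and $S$.

Fix $w\in K^*$ and let $s\in S$, where we require $s\in C$ if $W_1$ has height one. Suppose that $w$ and $s$ together send at least $2a'+1$ edges to the copy of a component of $W'$ with $a'$ edges, so that at most one of the possible edges is missing. Choose a vertex $u$ of this copy as follows. If $su'$ is missing, take $u=u'$, unless $u'$ is the root and $s\notin C$. In that event all components have height at least two, and we take $u$ at depth two. If no edge at $s$ is missing, take for $u$ any neighbor of $w$, avoiding the root when $s\notin C$. In each case $u$ is adjacent to $w$ and can be replaced by $s$. This frees $K\cup\{u\}$ for $W_1$, and we are done.

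We may thus assume that, for every such $s$,
$$2d\le d(w)+d(s)\le 2(d-a)+(a-1)+d_{K\cup S}(s),$$
so $d_{K\cup S}(s)\ge a+1$. If $W_1$ has height one, this gives a copy rooted at $s$ in $K\cup S$. Otherwise each $s\in S$ has at most one neighbor in $K$. Then $\delta(H[S])\ge a$, and $W_1$ embeds greedily in $H[S]$.
\end{proof}

The next lemma says that a complete bipartite subgraph can make up for a deficit in the minimum degree.

\begin{lemma}\label{embed}
Let $T$ be a tree on $n\ge2$ vertices, let $j\ge1$, and let $\delta(H)\ge n-1-j$. Then $H$ contains $T$ if one of the following holds:
\begin{enumerate}
\item $\Delta(H)\ge n-1$ and $\Delta(T)\ge j+1$;
\item $H$ contains $K_{i,n-i}$ for all $1\le i\le\min\{j,n/2\}$;
\item $j\ge2$, $n\ne2j$, and $H$ contains $K_{i,n-i}$ for all $1\le i\le\min\{j-1,n/2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $z$ is a non-leaf of $T$ and that the color class not containing $z$ has at least $j+1$ vertices. Root $T$ at $z$ and list the non-leaves in the class of $z$ by increasing depth. For a nonempty initial segment $I$, the number of components of $T-I$ is
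$$1+\sum_{v\in I}(d_T(v)-1)\ge d_T(z)+|I|-1.$$
For the whole list this number is the size of the other class. Hence there is a shortest segment $I$ leaving at least $j+1$ components, and
$$|I|\le\max\{1,\,j+2-d_T(z)\}.$$
The grandparent of each vertex of $I-\{z\}$ lies in $I$, so in each component of $T-I$ only the top vertex has neighbors in $I$. Take these top vertices as roots. Suppose that $H$ contains $K_{|I|,n-|I|}$, with sides $P$ and $C$ respectively. The forest $T-I$ has at most $n-|I|-j-1\le\delta(H-P)$ edges. By Lemma \ref{forest} it embeds in $H-P$ with its roots in $C$, and mapping $I$ to $P$ embeds $T$.

For (1), apply this with $z$ of maximum degree. For (2), either $|B(T)|\le j$ and $T$ lies in one of the given complete bipartite graphs, or we can take any non-leaf $z$.

For (3), we may likewise assume that $|B(T)|\ge j$. Then $n\ge2j+1$ and $|A(T)|\ge j+1$. If $T$ is a path, apply Dirac's theorem to a component of $H$ containing $K_{1,n-1}$. Otherwise take $z$ of degree at least three, in $B(T)$ if possible. The argument above applies unless $z\in A(T)$ and $|B(T)|=j$. In that case $n=2j+1$ and every vertex of $B(T)$ has degree two.

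Let $P$ and $C$ be the sides of a $K_{j-1,j+2}$ in $H$, so that $\delta(H-P)\ge1$. Choose edges $cu$ and $c'u'$ of $H-P$ with $c\in C$ and $c'\in C-\{c,u\}$. If they meet, they form a path on three vertices starting at $c'$. Map onto it a path $ab\ell$ of $T$ ending in a leaf $\ell$, map $B(T)-\{b\}$ to $P$, and map the other $j-1$ vertices of $A(T)$ into $C$. If the edges are disjoint, map two leaves to $u,u'$ and their neighbors to $c,c'$. Then map the other $j-1$ vertices of $A(T)$ to $P$ and the other $j-2$ vertices of $B(T)$ into $C$.
\end{proof}

\begin{lemma}[Folklore]\label{split}
If $T$ is a tree and $1\le\ell<|V(T)|$, then there are a vertex $z$ and a union $D$ of at most $\ell$ components of $T-z$ with $\ell\le|D|\le2\ell-1$.
\end{lemma}

\begin{proof}
Root $T$ and let $z$ be a deepest vertex with at least $\ell$ proper descendants. Each component below $z$ has at most $\ell$ vertices. Add these components to $D$ until $|D|\ge\ell$.
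\end{proof}

From now on $k=m-1$. A \emph{block} of a graph $G$ will mean a set $M$ of vertices, divided into \emph{parts} of odd size, such that $G$ has no edge between different parts. If there are $q$ parts, the \emph{excess} of $M$ is $t=(|M|-q)/2$ and its \emph{weight} is $|M|-t=q+t$. A vertex forming a part by itself is a \emph{singleton}. All but at most $3t$ vertices of $M$ are singletons. Such decompositions of neighborhoods are also used in \cite{DW}.

\begin{lemma}\label{block}
Let $G$ be a graph containing no $F_m$.
\begin{enumerate}
\item If $U\subseteq N(v)$ and $|U|>k$, then $U$ contains a block of weight $|U|-k$ and excess at most $k$.
\item Let $M$ be a block with $n+x$ vertices, where $x\ge0$, and let $1\le i<n$. If the parts of size at most $x+1$ have at least $i$ vertices in total, then $\oG$ contains $K_{i,n-i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The matching number of $G[U]$ is at most $k$. By the Tutte--Berge formula there is $S\subseteq U$ such that $G[U]-S$ has $q\ge|S|+|U|-2k$ odd components. Moving a vertex of an even component to $S$ preserves this inequality, so we may assume that all components are odd. They form a block of weight $(|U|-|S|+q)/2\ge|U|-k$. Deleting a singleton, or two vertices of a larger part, lowers the weight by one, so we can make the weight exactly $|U|-k$. The excess is then at most $k$, since the block lies in $U$.

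(2) A minimal union of such parts with at least $i$ vertices has at most $i+x$ vertices. It is completely joined in $\oG$ to the rest of $M$, which has at least $n-i$ vertices.
\end{proof}

It remains to record some consequences of \eqref{def}. To a positive integer $r$ we associate
\begin{equation}\label{par}
g=n-k-r,\qquad e=k-g,\qquad N=n+2k-1+r=2n-1+e.
\end{equation}
Note that $e\equiv n-r\pmod 2$. For $\gamma<n-k$ put
$$\sigma(\gamma)=\left\lfloor\frac{k(\gamma-1)}{n-k-\gamma}\right\rfloor.$$
Since $(m-1)(n-m)=k(r+g-1)$, inequality \eqref{def} is equivalent to
\begin{equation}\label{key}
\sigma(g)+\sigma(g-\varepsilon)\le e.
\end{equation}
This holds when $g=1$. Hence $r=r(n,m)$ gives $g\ge1$ if $n\ge m+3$, while by definition it gives $g\le1$ if $n\le m+2$.

\begin{lemma}\label{arith}
Let $r=r(n,m)$ and suppose that $g\ge2$. Then $e\ge0$, $n\ge6g-5$, and one of the following holds:
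\begin{enumerate}
\item[(A)] $r\ge2g-1$;
\item[(B)] $r=2g-3$, $g\ge3$, $e>2g$ and $k\ge4g-3$, with $k\ge19$ if $g=3$.
\end{enumerate}
Moreover, if $2\sigma(g)>e$, then $nr$ is odd and $g\ge3$.
\end{lemma}

\begin{proof}
Inequality \eqref{key} holds and its terms are nonnegative, so $e\ge0$. First suppose that $2\sigma(g)\le e$, and let $y=\lfloor e/2\rfloor+1$. Then $ry>k(g-1)$ and $k\ge2y+g-2$, so
$$r>2(g-1)+(g-1)(g-2)/y.$$
This gives (A), and also
$$n=g+k+r>4(g-1)+2y+(g-1)(g-2)/y\ge6(g-1).$$
The last step is clear for $g=2$ and follows from the AM--GM inequality for $g\ge3$.

Now suppose that $2\sigma(g)>e$. Then $n$ and $r$ are odd, so $e=2f$ is even, $\sigma(g)\ge f+1$ and $0\le\sigma(g-1)\le f-1$. Since $\sigma(g)\le e<k$, we have $r\ge g$ and hence $r\ge3$. If $g=2$, then $\sigma(g)\le k/3<k/2=f+1$, which is impossible. So $g\ge3$. From $(r+1)f>k(g-2)$ and $k=g+2f$ we obtain
\begin{equation}\label{odd}
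r+1>2(g-2)+g(g-2)/f.
\end{equation}
Consequently
$$n>4g-5+2f+g(g-2)/f\ge4g-5+2\sqrt{2g(g-2)}\ge6g-7.$$
As $n$ and $r$ are odd, $n\ge6g-5$, and either (A) holds or $r=2g-3$. In the latter case \eqref{odd} gives $e>g(g-2)$, which implies (B) for $g\ge4$. For $g=r=3$, inequality \eqref{key} gives $(2k-2)/3+(k-3)/4\le k-3$. Thus $k\ge19$, and (B) holds again.
\end{proof}

\section{Proof of Theorem \ref{main}: The Upper Bound}

Let $r=r(n,m)$, adopt the notation \eqref{par}, and write $T=T_n$. Suppose that $G$ has $N$ vertices, that $G$ contains no $F_m$, and that $\oG$ contains no $T$.

The outline follows Brennan \cite{Br}, who builds on \cite{ZBC}. We find two large independent sets, show that each vertex outside the blocks containing them has few neighbors in one of the two, and embed $T$ on one side. The estimates in \cite{Br} need $n$ to be much larger than $m$. Ours are made in terms of $g$, which is at most about $n/6$ however large $m$ is. Lemma \ref{embed} disposes both of large blocks and of trees with a vertex of large degree.

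\begin{claim}\label{degree}
We have $r\ge2$, $g\ge1$ and $\delta(\oG)\ge n-1-g$. Also $\delta(\oG)\le n-2$, and $\delta(\oG)\le n-3$ if $nr$ is odd.
\end{claim}

\begin{proof}
Write $\delta(\oG)=n-1-j$. The greedy embedding shows that $j\ge1$. If $j=1$, then $\oG$ is $(n-2)$-regular by Lemma \ref{embed}(2). This is impossible when $nr$ is odd, because $N$ and $n-2$ are then both odd.

Suppose that $j>g$. Some vertex has degree $2k+r+j-1$ in $G$. By Lemma \ref{block}(1) there is a block $M$ of weight $n-g+j-1\ge n$ and excess $t\le k$, so it has $q\ge r+j-1$ parts. Write $|M|=n+x$. Then $x\ge t$, so at most one part has more than $x+1$ vertices. By Lemma \ref{block}(2), $\oG$ contains $K_{i,n-i}$ for all $1\le i\le\min\{r+j-2,n/2\}$. If $r\ge2$, this contradicts Lemma \ref{embed}(2).

By Lemma \ref{arith} and the remarks before it, $r=1$ occurs only when $n\le m+1$ is odd. Then $j\ge2$, and we contradict Lemma \ref{embed}(3). Thus $1\le j\le g$. This also rules out $r=1$, for which $g\le1<j$.
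\end{proof}

\begin{claim}\label{gtwo}
We have $g\ge2$.
\end{claim}

\begin{proof}
If $g=1$, then $\oG$ is $(n-2)$-regular, as above. Each neighborhood in $G$ has $n-1+k$ vertices, and so contains a block of weight $n-1$ and excess $t\le k$. This block has $q=n-1-t\ge r\ge2$ parts. If $t\ge1$, then regularity forces each part to have at least $t+1$ vertices. Hence $q=r=2$ and both parts have exactly $t+1=n-2$ vertices. But $g=1$ and $r=2$ mean that $n=m+2$ is even, whereas parts have odd size.

So each neighborhood in $G$ contains a $K_{n-1}$ of $\oG$, which must be a component of $\oG$. Applying this to a vertex of one such component gives a second. Since $N>2(n-1)$ and $n-1\ge m$, a vertex outside both is the center of an $F_m$ in $G$.
\end{proof}

Lemma \ref{arith} is now available. In particular $n\ge6g-5$ and $N\ge2n-1$.

\begin{claim}\label{star}
The tree $T$ is not a path. If $\Delta(\oG)\ge n-1$, then $\Delta(T)\le g$.
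\end{claim}

\begin{proof}
The second assertion is Lemma \ref{embed}(1). Suppose that $T$ is a path. Since $\delta(\oG)\ge n-1-g\ge(n-1)/2$, each component of $\oG$ has at most $n-1$ vertices and at least $n-g\ge m$ vertices. There are then at least three components, and $G$ contains $F_m$.
\end{proof}

Put $g_2=g$. Put $g_1=g$ if $2\sigma(g)\le e$, and $g_1=g-1$ otherwise. By \eqref{key} and Lemma \ref{arith} we have $g_1\ge2$ and
\begin{equation}\label{sum}
\sigma(g_1)+\sigma(g_2)\le e.
\end{equation}

\begin{claim}\label{small}
Let $\gamma\in\{g_1,g_2\}$. Every block $M$ of weight $n-\gamma$ and excess $t\le k$ has at most $n-1$ vertices.
\end{claim}

\begin{proof}
Suppose that $|M|=n+x$ with $x\ge0$. Then $t=x+\gamma$, and the number of parts is
$$q=n-\gamma-t=r+(g-\gamma)+(k-t).$$
By Lemma \ref{embed}(3) with $j=g$ and Lemma \ref{block}(2), the parts of size at most $x+1$ have at most $g-2$ vertices in total. The number $\beta$ of other parts therefore satisfies $\beta\ge q-g+2$. Also $\beta\le t$ and $\beta(x+1)\le2t$, so
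\begin{equation}\label{parts}
(q-g)(x+1)\le2(\gamma-1).
\end{equation}

Suppose first that (A) holds or that $\gamma=g-1$. Then $q-g\ge\gamma-1$, and so $x\le1$. From $q-g+2\le t$ we get
$$6g-5\le n\le3\gamma+g+2x-2\le4g+2x-2.$$
This forces $g=2$, $x=1$ and $n\le8$. As $k\ge t=3$ and $r\ge3$, we have $k=r=3$ and $n=8$. These values violate \eqref{key}.

Thus (B) holds and $\gamma=g$. Now $k-t=e-x\ge0$, and \eqref{parts} gives
$$(g-3+e-x)(x+1)\le2g-2<e.$$
Since $(e-x)(x+1)\ge e$ for $0\le x<e$, we must have $x=e$ and $g=3$. So $q=3$, $t=k\ge19$, $x=k-3$ and $n=k+6$. It follows that $\beta=2$. Hence $M$ consists of a singleton and two parts of size at least $k-1$. The singleton shows that $\Delta(\oG)\ge n-1$, so $\Delta(T)\le3$ by Claim \ref{star}. Each color class of $T$ then has at least $(n-1)/3$ vertices, and therefore at most $(2n+1)/3\le k-1$. Thus $T$ embeds in $\oG$ between the two large parts, a contradiction.
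\end{proof}

\begin{claim}\label{two}
There are disjoint blocks $M_1$ and $M_2$ such that $M_i$ has weight $n-g_i$ and excess $t_i\le g_i-1$. Every rooted tree on at most $|M_i|$ vertices embeds in $\oG[M_i]$ with its root at any prescribed singleton.
\end{claim}

\begin{proof}
Consider a block $M$ of weight $n-g_i$ and excess $t\le g_i-1$. It has at least $n-g-2t\ge3t$ singletons, so at least half of its vertices are singletons. A rooted tree on at most $|M|$ vertices has a vertex cover of size at most $\lceil|M|/2\rceil$ containing the root: take the root and the smaller color class of the remaining forest. Mapping this cover to singletons and the other vertices arbitrarily gives the required embedding.

By Claim \ref{degree} and the last assertion of Lemma \ref{arith}, some vertex has degree at least $n-g_1+k$ in $G$. Lemma \ref{block}(1) and Claim \ref{small} give $M_1$. Embed a subtree of $T$ with $|M_1|$ vertices onto $M_1$, and extend it to a maximal embedded subtree of $T$ in $\oG$. Some vertex of this copy is adjacent in $G$ to all vertices outside the copy. There are at least $N-n+1=n-g+k$ of these, and we find $M_2$ among them in the same way.
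\end{proof}

Let $Q_i$ consist of one vertex from each part of $M_i$. It is a clique of $\oG$, and $|Q_i|=n-g_i-t_i\ge n-2g+1$. In case (A) let $X_i\subseteq Q_i$ be the set of singletons of $M_i$. In case (B) let $X_i=Q_i$.

\begin{claim}\label{side}
Each vertex $w\notin M_1\cup M_2$ has $d_{X_1}(w)\le k$ or $d_{X_2}(w)\le k$ in $G$.
\end{claim}

\begin{proof}
Suppose not. By K\"onig's theorem, at most $k$ vertices cover the edges of $G$ between $N(w)\cap X_1$ and $N(w)\cap X_2$. Deleting them leaves nonempty sets $B_i\subseteq X_i$ that are completely joined in $\oG$ and satisfy
\begin{equation}\label{konig}
|B_1|+|B_2|\ge d_{X_1}(w)+d_{X_2}(w)-k\ge k+2.
\end{equation}

Let $\ell_i=n-|M_i|$ in case (A) and $\ell_i=2g-1$ in case (B). We show that $|B_{3-i}|\le\ell_i-1$. Otherwise take $z$ and $D$ from Lemma \ref{split} with $\ell=\ell_i$. Embed $T-D$ in $\oG[M_i]$ with $z$ in $B_i$, using Claim \ref{two} in case (A) and the clique $Q_i$ in case (B). We have $|D|\le2g-1$ in case (A) and $|D|\le4g-3\le k$ in case (B), so $|D|\le n-2g+1$ in both. We can thus place $D$ in $Q_{3-i}$ with the neighbors of $z$ in $B_{3-i}$, which embeds $T$.

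In case (B), inequality \eqref{konig} now gives $k+2\le4g-4$, a contradiction. In case (A) we get $|B_1|+|B_2|\le2g-2-t_1-t_2$, so $k+t_1+t_2\le2g-4$. Since $|X_i|\ge n-g-2t_i$, the number of $\oG$-neighbors of $w$ in $X_1\cup X_2$ is at least
$$|X_1|+|X_2|-k-|B_1|-|B_2|\ge2n-4g+2-(k+t_1+t_2)\ge n+1.$$
Hence $\Delta(T)\le g$ by Claim \ref{star}. As $|X_i|\le n-g+1$, the vertex $w$ has at least $g$ such neighbors in each $X_i$. Apply Lemma \ref{split} with $\ell=2g-2$. Both $D$ and $T-D-z$ have at most $n-2g+1$ vertices. We can therefore map $z$ to $w$, $D$ into $Q_1$ and $T-D-z$ into $Q_2$, a contradiction.
\end{proof}

\begin{claim}\label{fill}
Let $i\in\{1,2\}$, and let $Y$ be a set disjoint from $M_i$ whose vertices each have at most $k$ neighbors in $X_i$ in $G$. Then $|M_i|+|Y|\le n-1+\sigma(g_i)$.
\end{claim}

\begin{proof}
Write $M,X,t,\gamma,\sigma$ for $M_i,X_i,t_i,g_i,\sigma(g_i)$. Put
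$$h=n-|M|=\gamma-t\ge1,\qquad \rho=n-k-\gamma,\qquad p=|X|-k.$$
Suppose for a contradiction that $|Y|=h+\sigma$. By definition $\rho(\sigma+1)>k(\gamma-1)$, and \eqref{sum} gives $\sigma\le k-g$. Let $\tau=0$ in case (A) and $\tau=2t$ in case (B). We first check that
\begin{equation}\label{room}
p\ge\max\{h,2h-3\}\qquad\text{and}\qquad|X|(\sigma+1)>k|Y|+\tau.
\end{equation}
The second inequality says that $p(\sigma+1)>k(h-1)+\tau$. In case (A) we have $\rho\ge2\gamma-1$. Thus $p\ge\rho-2t\ge2h-1$ and $(h-1)/(\rho-2t)\le(\gamma-1)/\rho$, which gives \eqref{room}. In case (B) we have $p=\rho-t$ and $\rho\ge\max\{\gamma,2\gamma-3\}$. Also $\sigma+1\le k-2$, so $p(\sigma+1)>k(\gamma-1)-t(k-2)=k(h-1)+2t$.

At most $\tau$ edges of $G$ join $X$ to $M-X$. By \eqref{room}, some $x\in X$ has $d_{M\cup Y}(x)\le\sigma$ in $G$. Since $|M\cup Y|=n+\sigma$, this vertex has degree at least $n-1$ in $\oG$. Hence $\Delta(T)\le g$. We now embed $T$ in $\oG[M\cup Y]$ in three steps.

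\emph{Choosing the vertices to be placed in $Y$.} Let $A$ be a maximum independent set of $T$ containing all leaves, and root $T$ outside $A$. Note that $|A|\ge\lceil n/2\rceil\ge3g-2$. We find $J\subseteq A$ such that $|J|=h$, $|N_T(J)|\le p$, and no member of $J$ is the grandparent of another.

Let $L$ be the number of leaves, so $L\ge3$ by Claim \ref{star}. If $L\ge h$, take any $h$ leaves. Suppose that $L<h$. The degrees in $A$ sum to at most $n-1<2|A|$, so fewer than $L$ vertices of $A$ have degree at least three. Thus at least $3g-h\ge2h$ vertices of $A$ have degree at most two. From these select first the leaves, and then repeatedly a deepest remaining vertex, discarding the grandparent of each selected vertex. Each selection uses up at most two candidates, so we can select $h$ vertices. They form a set $J$ as required, because $|N_T(J)|\le2h-L\le2h-3$.

\emph{Embedding $J$ and its neighbors.} We place the parents of members of $J$ in $X$ one at a time, each together with its children in $J$, which go to $Y$. Suppose that $a$ parents and $b\ge a$ members of $J$ have been placed. By \eqref{room} and $\sigma+1\le k$, the number of edges of $G$ between the unused vertices of $X$ and of $Y$ is at most
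$$k(|Y|-b)<(|X|-a)(\sigma+1).$$
Some unused vertex of $X$ therefore has at least $|Y|-b-\sigma=h-b$ unused $\oG$-neighbors in $Y$, and the process continues. The other vertices of $N_T(J)$ are children of members of $J$, and each has just one neighbor in $J$. Every vertex of $Y$ has at least $p\ge|N_T(J)|$ neighbors in $X$ in $\oG$, so these children can be placed greedily in $X$.

\emph{Completing the embedding.} We fill the parts of $M$ of size at least three with vertices of $A-J$, so that each part receives an independent set of $T$. Note that $|A-J|\ge2g-2+t$ and $t\le g-1$. First treat those parts that already contain the image of a vertex $u\in N_T(J)$. They occur only in case (B), each contains just one such image, and together they have at most $2t$ vacancies. Each such $u$ has at most $g-1$ neighbors in $A-J$, and so has at least $g-1+t\ge2t$ non-neighbors there. These parts can thus be filled greedily. The remaining ones can then be filled because $|A-J|\ge3t$.

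Finally, since $|V(T)-J|=|M|$, the vertices still unplaced can be mapped to the unused singletons. Every edge of $T-J$ joins different parts of $M$, so $\oG$ contains $T$, a contradiction.
\end{proof}

Claims \ref{side} and \ref{fill} and inequality \eqref{sum} give
$$N\le2n-2+\sigma(g_1)+\sigma(g_2)\le2n-2+e=N-1.$$
This contradiction proves that $R(T_n,F_m)\le n+2m-3+r(n,m)$.

\section{Proof of Theorem \ref{main}: The Lower Bound}

We need a graph $G$ on $n+2m-4+r(n,m)$ vertices with no $F_m$ and with $\Delta(\oG)\le n-2$. Suppose first that $n\le m+2$. If $r(n,m)\in\{1,2\}$, the required order is even, and we let $\oG$ be $(n-2)$-regular. Then $\Delta(G)\le2m-1$. If $r(n,m)=3$, then $m=n-2$ is odd, and we let $\oG$ be the disjoint union of $K_{m,m}$ and $K_{n-1}$. Each neighborhood in $G$ then has matching number at most $m-1$.

Now let $n\ge m+3$. By Lemma \ref{arith} and the remarks before it, $r(n,m)\ge3$ and the required order is at least $2n-2$. If it equals $2n-2$, take $G=K_{n-1,n-1}$. Otherwise put $r=r(n,m)-1$, and define $g,e,N$ and $\varepsilon$ from \emph{this} value of $r$. Then $r,g\ge2$ and $e\ge0$, the required order is $N=2n-1+e$, and minimality gives
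\begin{equation}\label{fail}
\sigma(g)+\sigma(g-\varepsilon)\ge e+1.
\end{equation}

We refine the construction of DeBiasio and Wimbish \cite{DW}. The vertex set will be a disjoint union $X_1\cup Y_1\cup X_2\cup Y_2$ with the following property.
\begin{enumerate}
\item[($*$)] For $i=1,2$, the set $X_i$ is independent, and every vertex of $X_i\cup Y_i$ has degree at least $n+e$ and has at most $k$ neighbors outside $X_{3-i}$.
\end{enumerate}
This suffices, since then $\Delta(\oG)\le n-2$ and every neighborhood in $G$ has a vertex cover of size at most $k$. For $v\in X_i\cup Y_i$, call the number of its neighbors outside $X_{3-i}$ the \emph{load} of $v$.

We will choose nonnegative integers $s_i,b_i,p_i,c$ with
$$s_1+s_2=e+1,\qquad s_i\le b_i,\qquad p_i\le\binom{b_i}{2},\qquad c\le b_1b_2,$$
and take $|Y_i|=b_i$ and $|X_i|=n-1+s_i-b_i$. Join $X_i\cup Y_i$ completely to $X_{3-i}$. Join each vertex of $X_i$ to $s_i$ vertices of $Y_i$, put $p_i$ edges inside $Y_i$, and put $c$ edges between $Y_1$ and $Y_2$. The load of a vertex of $X_i$ is then $s_i+b_{3-i}$, and the loads on $Y_i$ sum to $|X_i|s_i+2p_i+c$.

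We may assume that the loads on each $Y_i$ differ by at most one. Indeed, each of the five graphs just added to the complete joins can be chosen with its degrees on each $Y_i$ differing by at most one. We then relabel $Y_i$ separately in each of these graphs, so that the sets of vertices of larger degree form consecutive intervals in a cyclic order on $Y_i$.

Observe that if $b_i=g-1+s_i=k-s_{3-i}$, then $|X_i|=k+r$. In that event the vertices of $X_{3-i}$ have load $k$, and every vertex of $X_{3-i}\cup Y_{3-i}$ with load $k$ has degree $2k+r=n+e$. Moreover,
\begin{equation}\label{spare}
kb_i-|X_i|s_i=k(g-1)-rs_i.
\end{equation}

\begin{case}
$e$ is odd.
\end{case}

Here $\varepsilon=0$, so $s=(e+1)/2\le\sigma(g)$. Take $s_1=s_2=s$ and $b_1=b_2=b=k-s$. The quantity \eqref{spare} is nonnegative. Since $2b-1=k+g-2\ge k$, it is at most $kb\le b^2+2\binom b2$. We can therefore write it as $c+2p$ with $0\le c\le b^2$ and $0\le p\le\binom b2$. With $p_1=p_2=p$, all loads equal $k$, and ($*$) holds.

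\begin{case}
$e=2s$ is even and $\sigma(g)+\sigma(g-1)\le e$.
\end{case}

By \eqref{fail} we have $\varepsilon=0$, so $n$ and $r$ are even. Also $\sigma(g)\ge s+1$ and $0\le\sigma(g-1)<s$. Take $s_1=s+1$, $s_2=s$, $b_i=g-1+s_i$ and
$$c=k(g-1)-r(s+1)\ge0,\qquad p_1=0,\qquad p_2=r/2.$$
By \eqref{spare} all loads equal $k$. For the upper bounds on $c$ and $p_2$, it is enough to show that $c+r\le b_2(b_2-1)$. If $g=2$, then $c+r=2s+2-rs\le2\le s(s+1)$, as needed. If $g\ge3$, then $k(g-2)<(r+1)s$ gives
$$c+r\le k+s-1=g-1+3s\le(g+s-1)(g+s-2)=b_2(b_2-1).$$

\begin{case}
$e$ is even and $\sigma(g)+\sigma(g-1)\ge e+1$.
\end{case}

Take $s_1=\min\{\sigma(g),e+1\}$ and $s_2=e+1-s_1\le\sigma(g-1)$. Since $\sigma(g-1)\le\sigma(g)$ and $e+1$ is odd, $s_1>s_2$. Let $b_1=k-s_2=g-1+s_1\ge2$, so that $|X_1|s_1\le kb_1$ by \eqref{spare}. Let $b_2$ be the least nonnegative integer with
$$(n-1+s_2-b_2)s_2\le kb_2.$$
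As $s_2\le\sigma(g-1)$, the value $g-2+s_2=k-s_1-1$ satisfies this inequality. Hence $b_2\le k-s_1-1\le b_1-2$ and $|X_2|>k$. If $s_2>0$, it follows that $b_2>s_2$. So in all cases $s_2\le b_2$ and $s_2\le\binom{b_2}2$. The minimality of $b_2$ gives
$$0\le kb_2-|X_2|s_2<k+s_2=b_1+2s_2.$$
We may thus write $kb_2-|X_2|s_2=2p_2+u$ with $0\le p_2\le s_2$ and $0\le u<b_1$.

Let $c=0$, and let $p_1$ be the least nonnegative integer with
$$|X_1|s_1+2p_1\ge b_1(s_1+b_2)+u.$$
If $p_1>0$, the left side is at most $b_1(s_1+b_2+1)$. It follows that the left side is always at most $kb_1$, and, since $|X_1|\ge b_1$, that $2p_1\le b_1(b_2+1)\le b_1(b_1-1)$.

All loads in the resulting graph are at most $k$. Each vertex of $X_1\cup Y_1$ has degree at least $|X_2|+s_1+b_2=n+e$, and at least $u$ vertices of $Y_1$ have larger degree. Each vertex of $X_2$ has degree $n+e$. The loads on $Y_2$ sum to $kb_2-u$, and it remains to raise them all to $k$. Repeat the following step $u$ times. Choose $y_2\in Y_2$ of load less than $k$, and choose $y_1\in Y_1$, not chosen before, of degree greater than $n+e$. Since $|X_2|>k$, some $x\in X_2$ is not adjacent to $y_2$. Replace the edge $xy_1$ by $xy_2$. This changes neither the load nor the degree of $x$, and after $u$ steps ($*$) holds. The proof of Theorem \ref{main} is complete.

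\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main} and the bound $R(T_n,F_m)\ge2n-1$, we always have $r(n,m)\ge n-2k$, and we must decide when equality holds. For $n\le m+2$ it holds exactly when $m=2$ and $n\in\{3,4\}$, as claimed. For $n\ge m+3$ it holds exactly when $r=n-2k$ is positive and satisfies \eqref{key}. For this $r$ we have $g=k$ and $e=0$, and the condition becomes $n-2k>k(k-1)$, that is, $n\ge m^2-m+1$.
\end{proof}

\section{Proof of Theorem \ref{linear}}

Suppose that $G$ has $2n-1$ vertices and no $F_m$, and that $\oG$ has no $T_n$. Take $r=n-2k$ in \eqref{par}, so that $g=k\ge2$ and $e=0$, and set $g_1=g_2=g$. The hypothesis gives $n\ge6g-5$ and $r\ge2g-1$, which is condition (A). Given these facts, the proofs of Claims \ref{degree}--\ref{side} use \eqref{key} only to exclude $x=1$ in Claim \ref{small}. Here $x=t-g\le0$, so all of these claims remain valid.

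By Claim \ref{side}, for some $i$ there is a set $Y$ of $h=n-|M_i|=g-t_i\le k$ vertices outside $M_i$, each with at most $k$ neighbors in $X_i$ in $G$. Each of them has at least $|X_i|-k\ge r-2t_i\ge h$ neighbors in $X_i$ in $\oG$. Let $J$ be a set of $h$ leaves of $T_n$ with distinct neighbors. Map $J$ onto $Y$, and map these neighbors greedily into $X_i$. The last step in the proof of Claim \ref{fill} needs no bound on $\Delta(T_n)$ in case (A), and it extends this map to an embedding of $T_n$ in $\oG$. This contradiction proves Theorem \ref{linear}.

\section{Conclusions and Future Work}

Theorem \ref{main} gives the largest value of $R(T_n,F_m)$ for every pair $(n,m)$, but for $n\le m^2-m$ it does not give the value for each individual tree. Theorem \ref{linear} shows that many trees in that range still have the value $2n-1$. It would be interesting to describe all such trees, and to find the best constant in place of $6$. We have also not considered graphs with cycles. In view of \cite{Br}, a natural question is for which pairs $(n,m)$ the bound of Theorem \ref{main} holds for all unicyclic graphs on $n$ vertices.

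\end{document}
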